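# A short proof of Renaudin's theorem on combinatorial model categories and derivators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renaudin proved that the 2-category of combinatorial model categories has a pseudo-localization at the Quillen equivalences, and that this is biequivalent to the 2-category of derivators of small presentation. His proof uses Dugger's presentation theorem, Cisinski's universal property of simplicial presheaves, and long coherence computations. We give a short proof of the full statement that assumes neither theorem and needs no coherence diagrams.

## 1. The theorem

Let $\mathfrak M$ be the 2-category of combinatorial model categories, Quillen adjunctions (named by their left adjoints) and natural transformations. Let $W$ be the class of Quillen equivalences. Let $\mathcal Q$ be the class of *Quillen homotopies*, the 2-cells that are weak equivalences on cofibrant objects. Localizations are formed in a larger universe.

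For a small category $C$, let $U=U(C)$ be the category of simplicial presheaves on $C$ with the projective model structure. For a set $S$ of maps, let $T:U\to U/S$ be the left Bousfield localization. The model categories $U/S$ are called *presentable*. A *presentation* of $M$ is a Quillen equivalence $U/S\to M$.

Let $\mathfrak{Der}$ be the 2-category of derivators on all small categories, left adjoint morphisms and modifications. Also recording the right adjoints gives a biequivalent 2-category. Put
$$\mathbb DM(J)=(M_{\rm cof})^J[\text{objectwise weak equivalences}^{-1}]\simeq \operatorname{Ho}(M^J).$$
This is the usual derivator of $M$ [C1, G]. Using cofibrant objects makes $\mathbb D:\mathfrak M\to\mathfrak{Der}$ a strict 2-functor. It sends $W$ to equivalences and $\mathcal Q$ to isomorphisms.

A *small presentation* of a derivator $\mathbb E$ is a left adjoint $L:\mathbb DU\to\mathbb E$ with invertible counit, such that the maps of $\operatorname{Ho}U$ inverted by $L$ are exactly the $S$-equivalences for some set $S$.

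Write $[\mathfrak A,\mathfrak X]$ for the 2-category of pseudofunctors, pseudonatural transformations and modifications. A subscript $W$ selects the pseudofunctors sending $W$ to equivalences. Such a pseudofunctor $\Gamma:\mathfrak M\to\mathfrak L$ is a *pseudo-localization* if, for every 2-category $\mathfrak X$,
$$\Gamma^*:[\mathfrak L,\mathfrak X]\longrightarrow[\mathfrak M,\mathfrak X]_W$$
is an isomorphism on hom-categories and is surjective on objects up to isomorphism. This is Renaudin's definition. It asks for more than a biequivalence.

**Theorem (Renaudin).** *Let $\mathfrak L$ have the objects of $\mathfrak M$ and the hom-categories $\mathfrak L(M,N)=\mathfrak{Der}(\mathbb DM,\mathbb DN)$. Let $\Gamma:\mathfrak M\to\mathfrak L$ be the identity on objects and $\mathbb D$ on hom-categories.*

*(a) $\Gamma$ is a pseudo-localization at $W$.*

*(b) For presentable $P$ and any $M$, the functor $\mathfrak M(P,M)[\mathcal Q^{-1}]\to\mathfrak L(P,M)$ is an equivalence.*

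*(c) A derivator is equivalent to some $\mathbb DM$ if and only if it has a small presentation.*

*Part (a) also holds for every full sub-2-category of $\mathfrak M$ that contains a presentation of each of its objects and the cylinder (§5) of each of its presentable objects.*

Pseudo-localizations, and the pseudofunctors induced on them, are unique up to equivalence. The 2-functor $\mathfrak L\to\mathfrak{Der}$ induced by $\mathbb D$ is the identity on hom-categories. So (a) gives both the existence theorem and the local equivalence of [R, Théorèmes 2.3.2 and 3.3.2], and (c) gives the biequivalence [R, Théorème 3.4.4]. Part (b) recovers Renaudin's description of the hom-categories.

### Previous work

The only proof of the full statement that I know is Renaudin's [R]; see also the appendix of [MR]. It quotes two substantial results:

- Dugger's theorem that every combinatorial model category has a presentation [D2].
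- Cisinski's theorem that $\mathbb DU(C)$ is the free cocompletion of $C$ among derivators [C2], which extends work of Heller [He].

Pavlov [P] proved an $(\infty,1)$-categorical comparison with presentable quasicategories, and cites Renaudin for the comparison with derivators. Arlin [Ar] proved an analogous embedding for small quasicategories.

### What is new

The theorem is Renaudin's. The proof below simplifies his in four ways.

1. **Cisinski's theorem is not needed.** Because the target comes from a model category, we need only that evaluation at the Yoneda diagram is fully faithful. This follows from one span of arrows (§4).
2. **Dugger's theorem is proved in about a page** (§3). The generators are simply the small cofibrant objects. Dugger could use these only for simplicial model categories, and needed a separate construction in general [D2, §6.1]. Resolving the target simplicially removes that obstacle.
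3. **No model structure is constructed by hand.** The cylinder is a Bousfield localization at an explicit set (§5).
4. **Coherence follows from uniqueness.** One lifting lemma (§6) replaces the explicit formulas of [R, §2.3] and the whole appendix of [R].

The ideas of treating presentable model categories as cofibrant objects, and of using a cylinder, are due to Dugger [D1] and Renaudin. No result of [R] is assumed.

## 2. Standard facts

Besides the derivator axioms and elementary model category theory, we use the following.

**(F1) Accessibility** [AR, 1.66 and 2.19; D2, Proposition 2.3]. A combinatorial model category has accessible replacement functors $X^{\rm cof}\to X\to X^{\rm fib}$. Its weak equivalences are closed under $\lambda$-filtered colimits for all large regular $\lambda$. In $U$, the small object argument gives a functor $(-)^{\rm cof}$ preserving all filtered colimits. Right adjoints between locally presentable categories are accessible. An accessible functor preserves $\lambda$-filtered colimits and $\lambda$-presentable objects for arbitrarily large regular $\lambda$.

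**(F2) Existence of model structures** [Ba; Hi, Chapters 3, 11, 15]. Projective and Reedy structures on diagrams in a combinatorial model category exist, are combinatorial, and inherit left properness. If $N$ is left proper and combinatorial and $S$ is a set of maps, then $N/S$ exists and is left proper and combinatorial. It has the cofibrations of $N$, and its fibrant objects are the $S$-local fibrant objects of $N$. A left Quillen functor $F$ on $N$ is left Quillen on $N/S$ exactly when $\mathbf LF$ inverts $S$.

**(F3) Resolutions** [Hi, §16.5; D1, §3]. A cosimplicial object $A$ of $M$ is a *resolution* if it is Reedy cofibrant and its structure maps are weak equivalences. This holds exactly when $M(A,-):M\to\mathrm{sSet}$ is right Quillen. There is a dual statement for simplicial objects.

Put $B=C\times\Delta$. Then $U$ is the category of presheaves of sets on $B$, with Yoneda embedding $y(c,[n])=h_c\times\Delta^n$, whose values are cofibrant. It follows that $F\mapsto Fy$ is an equivalence from $\mathfrak M(U,M)$ to the category of $C$-diagrams $A$ of resolutions. The right adjoint of $F$ is $GX(c)=M(A(c),X)$.

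**(F4) Homotopy colimits** [BK, Chapter XII; Hi, Chapters 18, 19]. A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals. The homotopy colimit of a diagram $Z$ of simplicial sets is the diagonal of the bisimplicial set whose $n$-th level is the nerve of the category of elements of $Z(-)_n$. In $U$, homotopy colimits are computed objectwise, and filtered colimits and diagonals of simplicial objects are homotopy colimits. Hence, for a left Quillen functor $F$ on $U$, the maps inverted by $\mathbf LF$ are closed under filtered colimits and diagonals.

**(F5) Formal facts** [JY; G]. A pseudonatural transformation whose components are equivalences is an equivalence. A pseudonatural transformation $K\Rightarrow K'$ induces, by whiskering, a pseudonatural transformation $K^*\Rightarrow K'^*$. Left adjoint morphisms of derivators commute with the left Kan extensions $u_!$.

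## 3. Presentations

**Proposition 1 (Dugger).** *Every combinatorial model category $M$ has a presentation.*

Step 1 below is a version of [D2, §4], and Step 3 is the argument of [D2, Proposition 3.2]. The simplification is Step 2.

*Proof.* By (F1), choose $\lambda$ such that $M$ is locally $\lambda$-presentable, weak equivalences are closed under $\lambda$-filtered colimits, and $(-)^{\rm cof}$ preserves these colimits and $\lambda$-presentable objects. Let $C$ be a skeleton of the full subcategory of cofibrant $\lambda$-presentable objects. Every cofibrant $X$ is a retract of $X^{\rm cof}$, which is a $\lambda$-filtered colimit of objects of $C$.

Choose functorial Reedy cofibrant replacements $A(c)\to c$ of the constant cosimplicial objects. By (F3) they define a Quillen adjunction $F:U\rightleftarrows M:G$. Let $\nu X\in U$ be the discrete presheaf $M(-,X)|_C$. The maps $A(c)\to c$ give a natural map $\nu X\to GX$.

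*Step 1: the resulting map $F((\nu X)^{\rm cof})\to X$ is a weak equivalence for cofibrant $X$.*

For $X=c\in C$, the presheaf $\nu c=h_c$ is cofibrant and $Fh_c=A(c)^0\to c$ is a weak equivalence. Both sides of the map preserve $\lambda$-filtered colimits in $X$. The claim follows by taking such colimits and then retracts.

*Step 2: the derived counit is invertible.*

Let $X$ be cofibrant and fibrant. Choose a Reedy trivial cofibration $X\to X_\bullet$ from the constant simplicial object to a Reedy fibrant one. Each $X_n$ is cofibrant and fibrant. Consider the square
$$\begin{array}{ccc}
\nu X&\longrightarrow&GX\\
\downarrow&&\downarrow\\
\operatorname{diag}\nu X_\bullet&\longrightarrow&\operatorname{diag}GX_\bullet .
\end{array}$$
By Step 1, $\mathbf LF$ inverts each $\nu X\to\nu X_n$. By (F4), it inverts the left map.

At $c\in C$, the bottom and right maps are the diagonals of
$$M(c,X_n)\longrightarrow M(A(c)^m,X_n)\longleftarrow M(A(c)^m,X).$$
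By (F3) and its dual, the first is a weak equivalence for each fixed $m$, and the second for each fixed $n$. So the bottom and right maps are weak equivalences.

Therefore $\mathbf LF$ inverts the top map. By Step 1 and two-out-of-three, $F((GX)^{\rm cof})\to X$ is a weak equivalence.

*Step 3: localize to invert the derived unit.*

The derived unit is represented by
$$\eta_Y:Y^{\rm cof}\to G\big((FY^{\rm cof})^{\rm fib}\big).$$
By (F1), $Y\mapsto\eta_Y$ preserves $\mu$-filtered colimits for some regular $\mu$. Let $S$ consist of the $\eta_Y$, with $Y$ in a skeleton of the $\mu$-presentable objects. By Step 2 and a triangle identity, $\mathbf LF$ inverts $S$. So $F:U/S\to M$ is left Quillen, and its derived unit and counit are represented by the same maps as before.

Every $\eta_Y$ is a filtered colimit of maps in $S$. It is therefore an $S$-equivalence, by (F4) applied to $T$. Thus $F:U/S\to M$ is a Quillen equivalence. ∎

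## 4. Morphisms out of a presentable model category

Fix $P=U/S$. We use the canonical expression of a presheaf as a homotopy colimit over its category of elements. Compare [D1, Proposition 2.9], and the use of such categories in [He] and [C2].

For a derivator $\mathbb E$, let $\int\mathbb E\to\mathrm{Cat}$ be its Grothendieck construction. Its objects are the $X\in\mathbb E(J)$ for all $J$. An arrow $X'\to X$ over $u:J'\to J$ is a map $X'\to u^*X$. The arrow is cartesian if this map is invertible, cocartesian if its adjoint $u_!X'\to X$ is invertible, and vertical if $u$ is an identity.

A left adjoint morphism of derivators induces a functor over $\mathrm{Cat}$ that preserves cartesian and cocartesian arrows. A modification is the same thing as a natural transformation between these functors with vertical components.

Call an arrow of $\int\mathbb DP$ *strict* if it is given by an actual natural transformation $X'\to Xu$. Every arrow is a composite of strict arrows and inverses of strict arrows.

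For $X:J\to U_{\rm cof}$, let $E_X$ be the comma category $y\downarrow X$. Its objects are the triples $(b,j,x)$ with $x\in X_j(b)$. It has projections $q:E_X\to B$ and $p:E_X\to J$. Regard $y$ as an object of $\mathbb DP(B)$ and put $\widetilde X=q^*y$. There are tautological strict arrows
$$y\xleftarrow{\ \pi_X\ }\widetilde X\xrightarrow{\ \xi_X\ }X$$
over $q$ and $p$, and $\pi_X$ is cartesian. A strict arrow $f:X'\to X$ induces a functor $E_{X'}\to E_X$, and hence an arrow $\tilde f:\widetilde{X'}\to\widetilde X$ with
$$\pi_X\tilde f=\pi_{X'},\qquad \xi_X\tilde f=f\xi_{X'}.\tag{1}$$

**Lemma 2.** *The arrow $\xi_X$ is cocartesian.*

*Proof.* Since $\mathbb DT$ is a left adjoint, we may assume $P=U$. By the pointwise formula for $p_!$, we must show that $\operatorname{hocolim}_{p\downarrow j}\widetilde X\to X_j$ is a weak equivalence for each $j$.

We apply (F4) at $a=(c,[n])\in B$. The relevant category of elements has objects
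$$(\beta:a\to b,\quad x\in X_i(b),\quad g:i\to j).$$
It maps to the discrete set $X_j(a)$ by $(\beta,x,g)\mapsto g_*\beta^*x$. On the fibre over $z$ there are natural transformations
$$(\beta,x,g)\longleftarrow(1_a,\beta^*x,g)\longrightarrow(1_a,z,1_j).$$
So every fibre has contractible nerve, and taking diagonals gives the claim. ∎

**Lemma 3.** *For every derivator $\mathbb E$, the evaluation functor $\mathfrak{Der}(\mathbb DP,\mathbb E)\to\mathbb E(B)$, $\phi\mapsto\phi y$, is fully faithful.*

*Proof.* Let $\alpha:\phi y\to\phi'y$. Since $\phi'(\pi_X)$ is cartesian and $\phi(\xi_X)$ is cocartesian, there are unique vertical arrows $\tilde\theta_X:\phi\widetilde X\to\phi'\widetilde X$ and $\theta_X:\phi X\to\phi'X$ with
$$\phi'(\pi_X)\,\tilde\theta_X=\alpha\,\phi(\pi_X),\qquad
\theta_X\,\phi(\xi_X)=\phi'(\xi_X)\,\tilde\theta_X.\tag{2}$$
The components of any modification with value $\alpha$ at $y$ satisfy (2). This proves faithfulness. For fullness we check that $\theta$ is natural and that $\theta_y=\alpha$.

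Let $f:X'\to X$ be strict. The arrows $\tilde\theta_X\phi(\tilde f)$ and $\phi'(\tilde f)\tilde\theta_{X'}$ lie over the same functor. Both become $\alpha\phi(\pi_{X'})$ after composing with the cartesian arrow $\phi'(\pi_X)$, so they are equal. Then (1) and (2) give
$$\theta_X\,\phi(f)\,\phi(\xi_{X'})=\phi'(f)\,\theta_{X'}\,\phi(\xi_{X'}).$$
Cancelling the cocartesian arrow $\phi(\xi_{X'})$ gives naturality for strict arrows, hence for all arrows.

The functor $B\to E_y$, $b\mapsto(b,b,1_b)$, gives an arrow $d:y\to\widetilde y$ with $\pi_yd=\xi_yd=1$. Composing with $\phi'(\pi_y)$ shows, as before, that $\tilde\theta_y\phi(d)=\phi'(d)\alpha$. Composing this equation with $\phi'(\xi_y)$ gives $\theta_y=\alpha$. ∎

**Proof of (b).** Give $V=(M^\Delta)^C$ the projective structure over the Reedy structure. Then $\operatorname{Ho}V\simeq\mathbb DM(B)$. Let $V'\subset V$ be the full subcategory of diagrams isomorphic to $Fy$ for some $F\in\mathfrak M(P,M)$. By (F3), $\mathfrak M(P,M)\simeq V'$.

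By Lemma 3, $\tau y$ is a weak equivalence exactly when $\mathbb D\tau$ is invertible, that is, when $\tau\in\mathcal Q$. Hence the composite
$$\mathfrak M(P,M)[\mathcal Q^{-1}]\longrightarrow\mathfrak L(P,M)\xrightarrow{\ \phi\mapsto\phi y\ }\operatorname{Ho}V\tag{3}$$
is identified with $V'[\text{w.e.}^{-1}]\to\operatorname{Ho}V$.

*Claim: if $\phi\in\mathfrak L(P,M)$, and $A\in V$ is cofibrant and isomorphic to $\phi y$ in $\operatorname{Ho}V$, then $A\in V'$.*

Each $A(c)$ is Reedy cofibrant. Its structure maps are weak equivalences, because those of $h_c\times\Delta^\bullet$ are and $\phi$ commutes up to isomorphism with taking underlying diagrams. So $A\cong Fy$ for a left Quillen functor $F:U\to M$. Lemma 3 for $U$ gives $\mathbb DF\cong\phi\circ\mathbb DT$. Thus $\mathbf LF$ inverts $S$, and $F$ is left Quillen on $P$. This proves the claim.

By the claim, the composite (3) has the same essential image as its second factor. That factor is fully faithful by Lemma 3. It remains to show that the composite is fully faithful.

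The claim for $\phi=\mathbb DF$ shows that $V'$ contains every cofibrant object weakly equivalent to one of its objects. So the natural zigzag $A\leftarrow A^{\rm cof}\to(A^{\rm cof})^{\rm fib}$ stays in $V'$, and we may restrict to the cofibrant and fibrant objects of $V'$. These have cofibrant and fibrant cylinder objects in $V'$, and weak equivalences between them are homotopy equivalences. Their localization is therefore the quotient by homotopy, which is a full subcategory of $\operatorname{Ho}V$. ∎

## 5. Quillen homotopies become invertible

Let $P=U/S$, and give the arrow category $P^{[1]}$ the projective structure. There are left Quillen functors
$$i_0X=(X\xrightarrow{1}X),\qquad i_1X=(\varnothing\to X),\qquad e(X_0\to X_1)=X_1.$$
Their right adjoints are evaluation at $0$, evaluation at $1$, and the constant diagram functor. The evident 2-cell $\kappa:i_1\Rightarrow i_0$ satisfies $e\kappa=1$. Define
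$$\operatorname{Cyl}P=P^{[1]}/\{\kappa_{h_c}:c\in C\}.$$
By (F2), $e:\operatorname{Cyl}P\to P$ is left Quillen.

For projectively fibrant $Y$, the derived mapping space from $i_kh_c$ to $Y$ is $Y_k(c)$. Hence, if $Y$ is fibrant in $\operatorname{Cyl}P$, then $Y_0\to Y_1$ is a weak equivalence.

The functor $e$ preserves trivial cofibrations and trivial fibrations, so it preserves all weak equivalences of $\operatorname{Cyl}P$. It also reflects them. Indeed, by fibrant replacement it suffices to consider a map $f$ between fibrant objects, and then $f_0$ is a weak equivalence whenever $f_1$ is.

Thus $X\to\operatorname{const}Y$ is a weak equivalence exactly when $eX\to Y$ is, and $e$ is a Quillen equivalence. This description of the weak equivalences also shows that $\operatorname{Cyl}P$ is Renaudin's cylinder.

**Lemma 4.** *Every $\Psi\in[\mathfrak M,\mathfrak X]_W$ inverts Quillen homotopies.*

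*Proof.* Whiskering with an equivalence reflects invertibility of 2-cells. So, after precomposing with a presentation, we need only treat a Quillen homotopy $\tau:F\Rightarrow F':P\to M$ with $P$ presentable. For the same reason $\Psi\kappa$ is invertible, since $e\kappa=1$ and $e\in W$.

Define $H:P^{[1]}\to M$ by
$$H(X_0\to X_1)=F'X_0\amalg_{FX_0}FX_1.$$
Its right adjoint is $Y\mapsto(G'Y\to GY)$, where $G$ and $G'$ are right adjoint to $F$ and $F'$. So $H$ is left Quillen. By the formula, $Hi_1\cong F$ and $Hi_0\cong F'$, and these isomorphisms identify $H\kappa$ with $\tau$.

In particular, each $H\kappa_{h_c}$ is a weak equivalence, so $H$ is left Quillen on $\operatorname{Cyl}P$. Hence $\Psi\tau$ is, up to invertible 2-cells, a whiskering of $\Psi\kappa$. It is therefore invertible. ∎

## 6. The universal property

The next lemma is the usual argument that turns universal arrows into a biadjoint; compare [Fi, Chapter 9].

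**Lemma 5.** *Let $\Gamma:\mathfrak B\to\mathfrak C$ be a 2-functor and $K:\mathfrak A\to\mathfrak C$ a pseudofunctor. Suppose given objects $Ra\in\mathfrak B$ and 1-cells $\rho_a:\Gamma Ra\to Ka$ such that all the functors*
$$\rho_b\circ\Gamma(-):\mathfrak B(Ra,Rb)\to\mathfrak C(\Gamma Ra,Kb)$$
*are equivalences. Then these data extend to a pseudofunctor $R:\mathfrak A\to\mathfrak B$ and a pseudonatural transformation $\rho:\Gamma R\Rightarrow K$.*

*Proof.* For each $f:a\to b$, choose $Rf$ and an isomorphism $\rho_f:\rho_b\,\Gamma Rf\cong Kf\,\rho_a$. For a composable string $\mathbf f=(f_n,\dots,f_1)$ from $a$ to $b$, with $n\ge0$, put $R\mathbf f=Rf_n\cdots Rf_1$ and $K\mathbf f=Kf_n\cdots Kf_1$. Pasting gives $\rho_{\mathbf f}:\rho_b\,\Gamma R\mathbf f\cong K\mathbf f\,\rho_a$.

By hypothesis, each 2-cell $\sigma:K\mathbf f\Rightarrow K\mathbf g$ determines a unique $\bar\sigma:R\mathbf f\Rightarrow R\mathbf g$ with
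$$\rho_{\mathbf g}\circ(\rho_b\,\Gamma\bar\sigma)=(\sigma\rho_a)\circ\rho_{\mathbf f}.\tag{4}$$
By uniqueness and the interchange law, $\sigma\mapsto\bar\sigma$ preserves identities and vertical composition, and turns whiskering by $Kf$ into whiskering by $Rf$.

Apply this operation to the values of $K$ on 2-cells, and to its unit and composition constraints. This defines the corresponding data for $R$. Each pseudofunctor axiom for $R$ is the image of the same axiom for $K$. The equations (4) for these data are exactly the pseudonaturality axioms for $\rho$. ∎

**Proof of (a).**

*Step 1: localize the hom-categories.*

The class $\mathcal Q$ is closed under whiskering. So the categories $\mathfrak H(M,N)=\mathfrak M(M,N)[\mathcal Q^{-1}]$ form a 2-category with the same objects and 1-cells as $\mathfrak M$. Restriction
$$[\mathfrak H,\mathfrak X]_W\to[\mathfrak M,\mathfrak X]_W$$
is an isomorphism. Indeed, by Lemma 4 the functors on hom-categories factor uniquely. Constraints natural for a 2-cell are natural for its inverse, and all remaining axioms are indexed by objects and 1-cells. We may therefore regard $\Gamma$ as a 2-functor $\mathfrak H\to\mathfrak L$.

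*Step 2: $\Gamma^*$ is a biequivalence.*

Choose presentations $r_M:P_M\to M$. By (b), $\Gamma$ is an equivalence on each $\mathfrak H(P_M,N)$, and each $\Gamma r_M$ is an equivalence in $\mathfrak L$. Lemma 5 with $K=1_{\mathfrak L}$ gives
$$R:\mathfrak L\to\mathfrak H,\qquad \rho:\Gamma R\Rightarrow1,\qquad RM=P_M,\qquad\rho_M=\Gamma r_M.$$
For $f:M\to N$ in $\mathfrak H$, the constraint $\rho_{\Gamma f}$ is the image of a unique isomorphism $r_f:r_N\circ R\Gamma f\cong f\circ r_M$. These form a pseudonatural transformation $r:R\Gamma\Rightarrow1$, since the axioms can be checked after applying $\Gamma$.

For $\Theta\in[\mathfrak L,\mathfrak X]$ and $\Psi\in[\mathfrak H,\mathfrak X]_W$, the components of
$$\Theta\rho:\Theta\Gamma R\Rightarrow\Theta,\qquad \Psi r:\Psi R\Gamma\Rightarrow\Psi$$
are equivalences. By (F5), $R^*$ and $\Gamma^*$ are inverse biequivalences.

*Step 3: the strict form.*

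This step uses only Step 2 and the fact that $\Gamma$ is the identity on objects. The components of a pseudonatural transformation can be replaced by isomorphic 1-cells, by conjugating its constraints. Call this *adjusting* it.

On each hom-category, $\Gamma^*$ is an equivalence; we show that it is bijective on objects. If $\chi\Gamma=\chi'\Gamma$, the identity lifts to a modification $\chi\to\chi'$ with identity components, so $\chi=\chi'$. If $\omega\cong\chi\Gamma$, adjusting $\chi$ along this isomorphism gives $\chi'$ with $\chi'\Gamma=\omega$. So $\Gamma^*$ is an isomorphism on hom-categories.

Given $\Psi$, choose an equivalence $\alpha:\Psi\Rightarrow\Theta\Gamma$. Apply Lemma 5 to the identity 2-functor of $\mathfrak X$, with $K=\Theta$ and the 1-cells $\alpha_M$. It gives $\Theta'$ with $\Theta'M=\Psi M$, and an equivalence $\beta:\Theta'\Rightarrow\Theta$ with $\beta_M=\alpha_M$.

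Compose $\alpha$ with a pseudo-inverse of $\beta\Gamma$. The result $\Psi\Rightarrow\Theta'\Gamma$ has components isomorphic to identities. After adjustment its components are identities, so it is an isomorphism.

This proves (a). Lemma 4 and Steps 1–3 evaluate $\Psi$ only on the given model categories, their presentations and the cylinders of these. The same proof therefore covers the full sub-2-categories in the statement. ∎

**Remark.** Renaudin's model of the pseudo-localization has the objects of $\mathfrak M$ and the hom-categories $\mathfrak H(P_M,P_N)$. By construction, $R$ gives a biequivalence from $\mathfrak L$ to this model that is the identity on objects. Step 3 applies equally to its composite with $\Gamma$, so that model is also a pseudo-localization in the strict sense.

## 7. The essential image

**Proof of (c).** The morphism $\mathbb DT:\mathbb DU\to\mathbb D(U/S)$ is a small presentation. By Proposition 1, every derivator equivalent to some $\mathbb DM$ therefore has one.

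Conversely, let $L:\mathbb DU\to\mathbb E$ and $S$ be a small presentation. Isomorphisms in a derivator are detected objectwise, so $L_J$ and $(\mathbb DT)_J$ invert the same maps for every $J$. By definition, $\mathbb D(U/S)(J)$ is a strict localization of $\mathbb DU(J)$. So $L$, with its constraints, factors through a morphism $\bar L:\mathbb D(U/S)\to\mathbb E$.

A functor with a fully faithful right adjoint exhibits its target, up to equivalence, as the localization at the maps it inverts [GZ, I.1.3]. This applies to both $L_J$ and $(\mathbb DT)_J$. Hence each $\bar L_J$ is an equivalence, and $\mathbb E\simeq\mathbb D(U/S)$ by (F5). ∎
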